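# Thresholds for extracting vacuum entanglement with entangled particle detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how entangled two Unruh-DeWitt detectors can be and still gain entanglement from the vacuum of a massless scalar field in $(3+1)$ dimensions. For interactions confined to two spacelike separated causal diamonds, we obtain the exact weak-coupling threshold, optimized over all trajectories, gaps, switchings and smearings. It tends to the maximal concurrence as the diamonds approach each other. We also prove a nonperturbative ceiling above which no local operation increases the concurrence, and so fix the order of this approach at any coupling strength. Finally, we show that a gravitational shockwave lets rigid, static, causally disconnected detectors gain entanglement from any nonmaximal initial concurrence.

## I. INTRODUCTION

The vacuum of a quantum field is entangled across spacelike separated regions [1], and some of this entanglement can be transferred to a pair of two-level Unruh-DeWitt (UDW) detectors [2]. For detectors that start in a product state, the transfer is called *entanglement harvesting* [3,4]. Detectors that start entangled also have something to lose, since noise from the field degrades what they share [5].

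Bhattacharya, Gallock-Yoshimura, Henderson and Mann [6] studied the competition between these effects for the states

$$|\psi\rangle=\alpha|g_Ag_B\rangle+\beta e^{i\theta}|e_Ae_B\rangle,\qquad \alpha^2+\beta^2=1,\tag{1}$$

whose concurrence is $\mathcal C_0=2\alpha\beta$. Treating static detectors with Gaussian switching perturbatively, they found gain for weak initial entanglement and only degradation otherwise. The values they quote for their examples are $\beta\lesssim10^{-17}$ in Minkowski spacetime and $\beta\lesssim10^{-3}$ near a gravitational shockwave. This leaves open whether such limits belong to the vacuum or to the chosen coupling.

More recent work concerns initially uncorrelated probes or the field itself. Switching functions have been optimized numerically [7]. The negativity of two intervals in $(1+1)$ dimensions has been expressed through the zeros of a conical function [8,9]. For two balls in $(3+1)$ dimensions, the negativity and the most entangled modes have been approximated numerically [10,11]. To our knowledge, no general threshold for entangled detectors has been established.

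Here we confine the interactions to the causal diamonds $O_A$ and $O_B$ of two balls of radius $R$, whose centers are a distance $L>2R$ apart. With $d=L-2R$, the geometry enters only through

$$\Lambda=\ln\frac{L+2R}{L-2R}=\ln\Big(1+\frac{4R}{d}\Big).\tag{2}$$

Let $s_1$ be the smallest positive zero of the conical function $s\mapsto P_{-1/2+is}(\cosh\Lambda)$. Let $s_0=2\mathsf K/\mathsf K'$, where $\mathsf K$ and $\mathsf K'$ are the complete elliptic integrals of modulus $e^{-\Lambda}$ and of the complementary modulus.

We show that *gain at leading order in the coupling is possible if and only if*

$$\mathcal C_0<\mathcal C_{\rm w}:=\operatorname{sech}(2\pi s_1),\tag{3}$$

and that *after arbitrary local operations the concurrence obeys*

$$\mathcal C\le\max\{\mathcal C_0,\kappa\},\qquad \kappa:=\operatorname{sech}(\pi s_0).\tag{4}$$

As $d\to0$, both $1-\mathcal C_{\rm w}$ and $1-\kappa$ are of order $1/\ln^2(R/d)$. Gain is therefore not restricted to weakly entangled detectors. At each fixed $d>0$, however, sufficiently entangled detectors cannot gain at any coupling strength.

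Section II derives the change in concurrence and reduces the problem to one dimension. Section III proves (3) and (4), Sec. IV treats the shockwave, and Sec. V concludes. Three lemmas are proved in the appendices. We set $\hbar=c=1$.

## II. ENTANGLED DETECTORS IN TWO DIAMONDS

### A. Density matrix

Place the centers of $O_A$ and $O_B$ at $t=0$, $z=\pm L/2$. Detector $j$ has the interaction Hamiltonian

$$\hat H_j(t)=\lambda\int d^3x\,\big[F_j(t,\mathbf x)\,|e_j\rangle\langle g_j|+\text{H.c.}\big]\otimes\hat\phi(t,\mathbf x),\tag{5}$$

where $F_j\in C_c^\infty(O_j)$ is any complex function. Its modulus describes the trajectory, switching and smearing, and its phase describes the gap.

The initial state is $|\psi\rangle|0\rangle$. By absorbing $\theta$ into $F_A$ and relabeling the levels if necessary, we may take $\theta=0$ and $\alpha\ge\beta$. For $\beta>0$ we write

$$\alpha/\beta=e^{2\pi s},\qquad \mathcal C_0=\operatorname{sech}2\pi s .$$

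Define $\hat A=\int d^4x\,F_A\hat\phi$ and $\hat B=\int d^4x\,F_B\hat\phi$, together with the vacuum moments

$$p_A=\langle\hat A^\dagger\hat A\rangle,\qquad q_A=\langle\hat A\hat A^\dagger\rangle,\qquad m=-\operatorname{Re}\langle\hat A\hat B\rangle,\tag{6}$$

and likewise $p_B,q_B$.

Acting on the initial state, the $n$th Dyson term has norm at most $({\rm const}\cdot\lambda)^n/\sqrt{n!}$, so the series converges. Spacelike separation gives $\hat U=\hat U_A\hat U_B$, with

$$\hat U_j=1-i\lambda\hat V_j-\lambda^2\hat T_j+\dots,\qquad \hat V_A=|e_A\rangle\langle g_A|\hat A+\text{H.c.},$$

and similarly for $\hat V_B$. Unitarity gives $\hat T_j+\hat T_j^\dagger=\hat V_j^2$.

Odd vacuum moments vanish. Hence the final density matrix $(r_{kl})$, in the basis $gg,ge,eg,ee$, is even in $\lambda$ and has only diagonal and antidiagonal entries. Up to $O(\lambda^4)$,

$$\begin{aligned}
r_{22}&=\lambda^2n_1, &n_1&=\|(\alpha\hat B+\beta\hat A^\dagger)|0\rangle\|^2=\alpha^2p_B+\beta^2q_A-2\alpha\beta m,\\
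r_{33}&=\lambda^2n_2, &n_2&=\|(\alpha\hat A+\beta\hat B^\dagger)|0\rangle\|^2=\alpha^2p_A+\beta^2q_B-2\alpha\beta m,
\end{aligned}$$

$$\operatorname{Re}r_{14}=\alpha\beta+\lambda^2\Big[m-\tfrac12\alpha\beta\,(p_A+q_A+p_B+q_B)\Big].$$

### B. Change in the concurrence

For fixed $\beta>0$ and small $\lambda$, the concurrence [12] is $2(|r_{14}|-\sqrt{r_{22}r_{33}})$. The imaginary part of $r_{14}$ contains the term that diverges for pointlike detectors [6], but it enters $|r_{14}|$ only at order $\lambda^4$. Thus $\mathcal C=\mathcal C_0+\lambda^2G+o(\lambda^2)$, where

$$G=2m-\alpha\beta\,(p_A+q_A+p_B+q_B)-2\sqrt{n_1n_2}.\tag{7}$$

By *gain at weak coupling* we mean $G>0$. For pointlike detectors, $G$ is the limit of (7) as the smearing shrinks. A positive limit therefore implies that the exact concurrence increases for sufficiently small smeared detectors at sufficiently small $\lambda$.

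To remove the square root, use $2\sqrt{n_1n_2}=\inf_{w>0}(wn_1+n_2/w)$. Let primes denote the moments of

$$\hat A'=\frac{\alpha+\beta w}{\sqrt w}\hat A,\qquad \hat B'=\frac{\alpha w+\beta}{\sqrt w}\hat B .$$

Collecting terms gives

$$G=-\inf_{w>0}\Big\{\sum_{j=A,B}\frac{(1+\nu_j)p_j'+(1-\nu_j)q_j'}{2}-2m'\Big\},\tag{8}$$

where $\nu_j=\tanh\pi s_j$ and $s_{A,B}=s\mp(\ln w)/2\pi$. In particular, $s_A+s_B=2s$ for every $w$.

### C. Reduction to a pair of worldlines

The hyperbola $\mathsf x(\eta)=\varrho(\sinh\eta,0,0,\cosh\eta)$, with $\varrho^2=L^2/4-R^2$, joins the two tips of $O_A$ as $\eta$ runs over $I=(-\Lambda/2,\Lambda/2)$.

Let $\mathcal V$ be the space of functions in $H^{1/2}(\mathbb R)$ that vanish outside $I$. The space $C_c^\infty(I)$ is dense in $\mathcal V$. With $\tilde f(\omega)=\int f e^{-i\omega\eta}d\eta$, define

$$p[f]=\int\frac{d\omega}{2\pi}\frac{\omega e^{-\pi\omega}}{\sinh\pi\omega}|\tilde f|^2,\qquad q[f]=\int\frac{d\omega}{2\pi}\frac{\omega e^{\pi\omega}}{\sinh\pi\omega}|\tilde f|^2,$$

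$$k[g,f]=\int\frac{d\omega}{2\pi}\frac{\omega\,\tilde g^*\tilde f}{\sinh\pi\omega}=\iint\frac{g^*(\eta')f(\eta)\,d\eta\,d\eta'}{4\pi\cosh^2\frac{\eta-\eta'}{2}}.\tag{9}$$

These are the familiar thermal moments of two oppositely accelerated pointlike detectors [4]. Explicitly, the operators

$$\hat A=\sqrt{4\pi}\,\varrho\int f\,\hat\phi(\mathsf x(\eta))\,d\eta,\qquad \hat B=-\sqrt{4\pi}\,\varrho\int g^*\,\hat\phi(-\mathsf x(\eta))\,d\eta\tag{10}$$

have $p_A=p[f]$, $q_A=q[f]$, $p_B=p[g]$, $q_B=q[g]$ and $-\langle\hat A\hat B\rangle=k[g,f]$. Appendix A shows that this example generates every other one.

**Lemma 1.** *Let $\hat A$ and $\hat B$ be smeared fields or bounded operators, localized in $O_A$ and $O_B$, with zero vacuum mean. There are sequences $f_n,g_n\in\mathcal V$ such that*

$$\big(p_A,q_A,p_B,q_B,-\langle\hat A\hat B\rangle\big)=\sum_n\big(p[f_n],q[f_n],p[g_n],q[g_n],k[g_n,f_n]\big).$$

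The expression in braces in (8) is therefore a sum of values of the quadratic form

$$Q_{s_A,s_B}[f,g]=D[f,g]-\nu_AS[f]-\nu_BS[g],\tag{11}$$

where

$$S[f]=\tfrac12(q[f]-p[f])=-i\int f^*f'\,d\eta,$$

$$D[f,g]=\int\frac{d\omega}{2\pi}\,\omega\coth(\pi\omega)\,\big(|\tilde f|^2+|\tilde g|^2\big)-2\operatorname{Re}k[g,f].$$

Solving Laplace's equation mode by mode shows that $D$ is the Dirichlet energy of the harmonic function on a strip of height $\pi$ with boundary values $f$ and $g$.

## III. GAIN AND LOSS OF ENTANGLEMENT IN MINKOWSKI SPACETIME

### A. Weak coupling

Appendix B determines the sign of (11).

**Lemma 2.** *If $|s_A+s_B|\le2s_1$, then $Q_{s_A,s_B}\ge0$. If $s>s_1$, then $Q_{s,s}$ takes negative values.*

For $s_A=s_B$, this is equivalent to the lowest eigenvalue found in $(1+1)$ dimensions in Refs. [8,9]. The concurrence requires the unequal case as well.

**Theorem 1.** *Let $\mathcal C_0>0$. A coupling (5) with $G>0$ exists if and only if $\mathcal C_0<\mathcal C_{\rm w}$. It can then be realized by static detectors with a constant gap $\Omega$ and nonnegative profiles, $F_j=\chi_j(t,\mathbf x)e^{i\Omega t}$ with $\chi_j\ge0$.*

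*Proof.* If $\mathcal C_0\ge\mathcal C_{\rm w}$, then $s\le s_1$. Lemmas 1 and 2 make the expression in braces in (8) nonnegative for every $w$, so $G\le0$.

If $s>s_1$, choose $f,g\in C_c^\infty(I)$ with $Q_{s,s}[f,g]<0$. For the operators (10), taking $w=1$ gives

$$G\ge-(\alpha+\beta)^2Q_{s,s}[f,g]>0.$$

Mollifying in spacetime produces $F_j\in C_c^\infty(O_j)$ and changes the moments arbitrarily little.

For the last statement, choose $b_j\in C_c^\infty(O_j)$ with $b_j\ge2|F_j|$, and set $\chi_j=b_j+2\operatorname{Re}(F_je^{-i\Omega t})\ge0$. Then

$$\chi_je^{i\Omega t}=F_j+b_je^{i\Omega t}+F_j^*e^{2i\Omega t}.\tag{12}$$

The Fourier transforms of $b_j$ and $F_j$ decay rapidly. By dominated convergence, the one-particle norms of the last two terms, and of their conjugates, tend to zero as $\Omega\to\infty$. Hence $G>0$ for large $\Omega$. ∎

A simple pointlike example is nearly optimal when the diamonds are close. For identical profiles,

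$$Q_{s,s}[f,f]=2\big(E[f]-\tanh(\pi s)\,S[f]\big),$$

$$E[f]:=\int\frac{d\omega}{2\pi}\,\omega\tanh\frac{\pi\omega}{2}\,|\tilde f|^2\le\frac\pi2\int|f'|^2d\eta .\tag{13}$$

Take $f=\cos(\pi\eta/\Lambda)e^{i\pi\eta/\Lambda}$ on $I$. This describes oppositely accelerated detectors with half-cosine switching, constant gap $\pi/(\varrho\Lambda)$, and $\theta=\pi$. Here $S=\pi/2$ and $E\le\pi^3/(2\Lambda)$, so gain occurs whenever $\tanh\pi s>\pi^2/\Lambda$. Equivalently,

$$\mathcal C_0<\frac{\Lambda^2-\pi^4}{\Lambda^2+\pi^4}.\tag{14}$$

### B. Arbitrary local operations

Let $\mathcal A(O_j)$ be the von Neumann algebra of the field in $O_j$, and let $M_2$ be the algebra of a qubit. In the Heisenberg picture, a *local operation* is a unital completely positive map $\mathcal E_j:M_2\to M_2\otimes\mathcal A(O_j)$. The final state $\rho$ is defined by

$$\operatorname{Tr}[\rho\,X\otimes Y]=\langle\mathcal E_A(X)\mathcal E_B(Y)\rangle,$$

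with the expectation taken in $|\psi\rangle|0\rangle$.

This class includes (5) at any $\lambda$, nonlinear couplings, local ancillas, and measurements with local feedback. It excludes communication and postselection.

The only input from the field is the following inequality, proved in Appendix C.

**Lemma 3.** *For operators as in Lemma 1, $|\langle\hat A\hat B\rangle|\le\kappa\,(p_Aq_Ap_Bq_B)^{1/4}$.*

Bounding local transformations by a correlation coefficient is the idea behind Beigi's quantum maximal correlation [13]. That coefficient equals 1 for every entangled pure state, so it gives no information here. We instead choose observables that avoid the perfect correlation already present in (1).

**Theorem 2.** *For every pure initial state of the two qubits, including product states, and all local operations, $\mathcal C\le\max\{\mathcal C_0,\kappa\}$.*

*Proof.* Write the state as (1) with $\theta=0$ in its Schmidt basis, and assume $\mathcal C>0$. By appending weak local depolarization and using continuity, we may assume that $\rho$ has full rank.

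The local filtering normal form [14] provides $M,N\in SL(2,\mathbb C)$ such that $(M\otimes N)\rho(M\otimes N)^\dagger$ is diagonal in the Bell basis. Its unnormalized weights satisfy $\mathcal C=l_0-l_1-l_2-l_3$. We may take $l_0$ to belong to the singlet, and $l_i$ to the triplet with $\sigma_i\otimes\sigma_i=-1$.

For $(x_0,\mathbf x)\in\mathbb R^4$, put

$$X=M^\dagger(x_0+\mathbf x\cdot\boldsymbol\sigma)M,\qquad Y=N^\dagger(x_0-\mathbf x\cdot\boldsymbol\sigma)N .$$

Then

$$\langle X\otimes Y\rangle_\rho=x_0^2\sum_{i=0}^3l_i+\sum_{i=1}^3(\mathcal C+2l_i)x_i^2\ \ge\ \mathcal C\,\Delta,\qquad\Delta:=|\mathbf x|^2-x_0^2 .\tag{15}$$

Expand $\mathcal E_A(X)=\sum_{k,l}|k\rangle\langle l|\otimes\hat X_{kl}$, and similarly $\mathcal E_B(Y)$. Choose $(x_0,\mathbf x)\ne0$ satisfying the three real linear conditions

$$\langle\hat X_{gg}\rangle=\langle\hat X_{ee}\rangle=\langle Y\rangle_\rho=0 .$$

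These imply $\langle X\rangle_\rho=0$. The identity $X^2=(\operatorname{Tr}X)X-\det X$, and the same identity for $Y$, now give $\langle X^2\rangle_\rho=\langle Y^2\rangle_\rho=\Delta$. Full rank ensures $\Delta>0$.

Write $\hat X_{eg}=c_A+\hat A$ and $\hat Y_{eg}=c_B+\hat B$, where the $c_j$ are numbers and $\hat A,\hat B$ have zero mean. Then

$$\langle X\otimes Y\rangle_\rho=\alpha^2\langle\hat X_{gg}\hat Y_{gg}\rangle+\beta^2\langle\hat X_{ee}\hat Y_{ee}\rangle+\mathcal C_0\operatorname{Re}(c_Ac_B)+2\alpha\beta\operatorname{Re}\langle\hat A\hat B\rangle,\tag{16}$$

$$\langle\mathcal E_A(X)^2\rangle=\alpha^2\langle\hat X_{gg}^2\rangle+\beta^2\langle\hat X_{ee}^2\rangle+|c_A|^2+(\alpha^2p_A+\beta^2q_A),\tag{17}$$

with an analogue of (17) for $B$.

Each of the four terms in (16) is at most $\max\{\mathcal C_0,\kappa\}$ times the geometric mean of the corresponding terms in (17) and its analogue:

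- For the first two, apply Lemma 3 to the Hermitian operators $\hat X_{kk}$ and $\hat Y_{kk}-\langle\hat Y_{kk}\rangle$.
- For the third, the bound is immediate.
- For the fourth, use Lemma 3 and $2\alpha\beta\sqrt{p_jq_j}\le\alpha^2p_j+\beta^2q_j$.

The Cauchy-Schwarz inequality and Kadison's inequality $\mathcal E(X)^2\le\mathcal E(X^2)$ give $\langle X\otimes Y\rangle_\rho\le\max\{\mathcal C_0,\kappa\}\Delta$. Comparison with (15) proves the claim. ∎

Because concurrence is convex, the bound also holds when the detectors share classical randomness.

### C. Small and large separations

Let $\mathcal C_*$ be the supremum of the initial concurrences that some local operations can increase. Theorems 1 and 2 give

$$\operatorname{sech}(2\pi s_1)\le\mathcal C_*\le\operatorname{sech}(\pi s_0).\tag{18}$$

With $j_0\approx2.405$ the first zero of the Bessel function $J_0$, the appendices show that

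$$\max\Big\{s_0,\frac{j_0}{\Lambda}\Big\}\le s_1\le\min\Big\{\frac{\pi}{\Lambda},\sqrt{\frac{j_0^2}{\Lambda^2}+\frac1{12}}\Big\}.\tag{19}$$

• *Nearby diamonds.* As $\Lambda\to\infty$, we have $s_0\sim\pi/\Lambda$ and hence $s_1\sim\pi/\Lambda$. Therefore

$$1-\mathcal C_{\rm w}\sim\frac{2\pi^4}{\Lambda^2},\qquad 1-\kappa\sim\frac{\pi^4}{2\Lambda^2}.\tag{20}$$

The example (14) attains the first constant. No local operation can reduce the deficit by more than an asymptotic factor of four.

In Ref. [6], the noncommunicating detectors have switching width $T$, effective support $|t|\le3.5T$, and $L=7T$. Their diamonds are thus tangent. Within those same diamonds, every state (1) with $0<\mathcal C_0<1$ gains entanglement for a suitable coupling.

• *Distant diamonds.* As $L/R\to\infty$,

$$\mathcal C_{\rm w}\sim2e^{-\pi j_0L/(2R)},\qquad \kappa\sim\frac{R^2}{2L^2}.\tag{21}$$

Lemmas 1 and 2 also settle a question about the field alone. For $s_A=s_B=s$, nonnegativity of the expression in braces in (8) says that every symplectic eigenvalue of the partially transposed covariance matrix is at least $\tanh\pi s$. The supremum of the logarithmic negativity over pairs of modes, one in each ball, is therefore exactly

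$$-\log\tanh\pi s_1 .$$

This is the quantity approximated in a truncated basis in Ref. [11].

## IV. STATIC DETECTORS ACROSS A SHOCKWAVE

### A. Geometry

We take the spacetime used in Ref. [6],

$$ds^2=-du\,dv-a\,\vec x^{\,2}\delta(u)\,du^2+d\vec x^{\,2},$$

where $u=t-z$, $v=t+z$, $a>0$, and $\vec x$ denotes the two transverse coordinates.

The Wightman function was obtained in Ref. [15]. It has the Minkowski form for two points on the same side of the shock. For points on the axis with $u_A>0>u_B$, it is

$$W=-\frac{1}{4\pi^2(v_A-v_B)(u_A-u_B+a\,u_Au_B)},\tag{22}$$

and it is smooth near any such pair for which the denominator is nonzero.

The shock acts as a lens, and we place the detectors at conjugate positions:

$$A:\ z=-\tfrac1a,\ \ t=\tfrac1a+\tau_A;\qquad B:\ z=\tfrac1a,\ \ t=-\tfrac1a+\tau_B .$$

They interact during compact subsets of $-2/a<\tau_A<0$ and $0<\tau_B<2/a$. Thus $0<u_A<2/a$ and $0<-u_B<2/a$.

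These segments are causally disconnected. A future-directed causal curve cannot decrease $u$, so $A$ cannot signal to $B$. A causal curve from $B$ to $A$ that crosses the shock at $\vec x$ would satisfy

$$v_A-v_B\ge\vec x^{\,2}\Big(\frac1{|u_B|}+\frac1{u_A}-a\Big)\ge0,$$

whereas $v_A-v_B=\tau_A-\tau_B<0$. The bracket is strictly positive, so the conclusion extends to small neighborhoods of the segments. Equations (7) and (8) therefore apply.

### B. Results

**Theorem 3.** *For every $a>0$ and every state (1) with $0<\mathcal C_0<1$, there are causally disconnected static detectors with $G>0$, each with a constant gap, a fixed nonnegative spatial profile and a nonnegative switching function. For $\theta=\pi$, $\alpha>\beta$ and $\mathcal C_0<17/145$, they can be taken pointlike.*

*Proof.* On the two worldlines, (22) becomes

$$W=\frac1{4\pi^2(\tau_B-\tau_A)(\tau_B-\tau_A+a\tau_A\tau_B)} .$$

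Fix any $f\in C_c^\infty(\mathbb R)$. On each worldline put $\eta=\ln(T/|\tau|)$, with $T$ small, and take

$$\hat A=\sqrt{4\pi}\int f\,\hat\phi\,d\tau_A,\qquad\hat B=-\sqrt{4\pi}\int f^*\hat\phi\,d\tau_B .$$

For two times on the same worldline,

$$\frac{d\tau\,d\tau'}{(\tau-\tau')^2}=\frac{d\eta\,d\eta'}{4\sinh^2\frac{\eta-\eta'}{2}} .$$

It follows that $p_j=p[f]$ and $q_j=q[f]$. For $B$, the reversed orientation of $\eta$ compensates the complex conjugation.

For times on different worldlines, the same identity holds with $\cosh$ in place of $\sinh$. The term $a\tau_A\tau_B$ is a relative correction of order $aT$, so $m\to k[f,f]$ as $T\to0$.

We thus recover (13) with no restriction on the length of the support of $f$. By (14) and density, $Q_{s,s}[f,f]$ can be made negative for every $s>0$, and then $G>0$ for small $T$.

Next, give each detector a sufficiently narrow nonnegative spatial profile, and apply (12) to the time dependence alone. The estimate following (12) holds because each detector lies on one side of the shock. This proves the first statement.

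For the second, take $f=\exp(-e^{i\vartheta}e^{-\eta})$ with $0<\vartheta<\pi/2$. Both detectors then have switching $e^{-|\tau|\cos\vartheta/T}$ and gap $\sin\vartheta/T$. The sign of $\hat B$ corresponds to $\theta=\pi$. The Fourier transform of $f'$ is $e^{\vartheta\omega}\Gamma(1+i\omega)$, so

$$E[f]=\frac14\int\frac{e^{2\vartheta\omega}\,d\omega}{\cosh^2(\pi\omega/2)}=\frac{2\vartheta}{\pi\sin2\vartheta},\qquad \operatorname{Im}\int f^*f'\,d\eta=\frac{\tan\vartheta}{2}.$$

Multiply $f$ by $c(\eta/n)$, where $c\in C_c^\infty(\mathbb R)$ is nonnegative and equals 1 near the origin. This changes only the switching. As $n\to\infty$, the derivative converges in $L^2$, so $E$ converges by (13). The quantity $S$ tends to $\frac12\tan\vartheta$ by dominated convergence.

At $\vartheta=\pi/3$, the limiting ratio $E/S$ is $8/9$. Choosing $n$ large and then $T$ small, we obtain gain whenever $\tanh\pi s>8/9$. This is the condition $\mathcal C_0<17/145$. ∎

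The pointlike range $\mathcal C_0<0.117$ may be compared with $\mathcal C_0\lesssim2\times10^{-3}$ in the example of Ref. [6].

Up to a sign, the limiting kernel is that of the past-future entanglement of Olson and Ralph [16]. The shock makes it available to detectors that cannot signal to each other. Enhanced harvesting due to lensing has previously been found near black holes [17].

## V. CONCLUSION

We have found the exact initial concurrence at which gain becomes impossible for weakly coupled UDW detectors in two causal diamonds. It is positive at every separation and tends to 1 as the diamonds touch. The restriction to weak entanglement seen in Ref. [6] is therefore a feature of the couplings used there. A shockwave removes that restriction even for rigid static detectors.

The absence of gain at large initial entanglement nevertheless holds in a stronger form. For separated diamonds in Minkowski spacetime, no local operation of any strength can increase a pure-state concurrence that exceeds $\kappa$. The same constant bounds ordinary harvesting nonperturbatively.

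Two questions remain open. We have not determined $\mathcal C_*$ exactly: the bounds (18) agree in order for nearby diamonds but are far apart for distant ones. We have also not optimized the size of the gain, which is of order $\lambda^2$ in our constructions.

## APPENDIX A: PROOF OF LEMMA 1

Let $\hat K$ generate boosts in the $t$-$z$ plane, and let $J$ be the antiunitary reflection $(t,z)\to(-t,-z)$. The Bisognano-Wichmann theorem [18] states that

$$e^{-\pi\hat K}\hat X|0\rangle=J\hat X^\dagger|0\rangle$$

for $\hat X$ localized in the wedge $z>|t|$.

Both $\hat X_1=\hat A$ and $\hat X_2=-J\hat BJ$ are localized in $O_A$. With $\xi_i=e^{-\pi\hat K/2}\hat X_i|0\rangle$, the theorem gives

$$p_A=\langle\xi_1,e^{\pi\hat K}\xi_1\rangle,\quad q_A=\langle\xi_1,e^{-\pi\hat K}\xi_1\rangle,\quad-\langle\hat A\hat B\rangle=\langle\xi_2,\xi_1\rangle,\tag{A1}$$

and the same formulas for $p_B,q_B$ with $\xi_2$. These are understood as quadratic forms.

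Set $\psi_i=(\sinh(\pi\hat K)/\hat K)^{1/2}\xi_i$, which exists because the moments are finite. Using the theorem again,

$$\frac{d}{d\eta}\langle\psi_i,e^{i\eta\hat K}\psi_j\rangle=\frac i2\big\langle\big[\hat X_i^\dagger,\ e^{i\eta\hat K}\hat X_je^{-i\eta\hat K}\big]\big\rangle .$$

A boost by $\Lambda$ carries the lower tip of $O_A$ to its upper tip. For $|\eta|\ge\Lambda$, the boosted diamond is therefore timelike separated from $O_A$. The commutator then vanishes, because the field commutator is supported on the light cone.

On the orthogonal complement of the vacuum, $\hat K$ has absolutely continuous spectrum. The inner product thus tends to zero as $|\eta|\to\infty$, and so

$$\langle\psi_i,e^{i\eta\hat K}\psi_j\rangle=0\qquad(|\eta|\ge\Lambda).\tag{A2}$$

We use the translation representation theorem [19]. Let $U(\eta)$ be a strongly continuous unitary group, and let $\mathcal D$ be a closed subspace with $U(\eta)\mathcal D\subset\mathcal D$ for $\eta\le0$. Suppose that the spaces $U(\eta)\mathcal D$ have trivial intersection and dense union. Then the Hilbert space can be identified with $L^2(\mathbb R;\mathcal N)$, for some Hilbert space $\mathcal N$, so that $U(\eta)$ is translation to the right and $\mathcal D$ consists of the functions supported on a left half-line.

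Apply this to $e^{i\eta\hat K}$ on the closed span of all $e^{i\eta\hat K}\psi_i$, with $\mathcal D$ the closed span for $\eta\le0$. The intersection is trivial by (A2). Place the end of the half-line at $\Lambda/2$. By (A2) again,

$$\psi_i\in\mathcal D\ominus e^{-i\Lambda\hat K}\mathcal D=L^2(I;\mathcal N).$$

Let $f_n$ and $g_n$ be the components of $\psi_1$ and $\psi_2$ in an orthonormal basis of $\mathcal N$. On Fourier transforms $\hat K$ acts as $-\omega$, so (A1) gives the stated sums. Finiteness of $p_j+q_j$ puts every component in $\mathcal V$. ∎

## APPENDIX B: PROOF OF LEMMA 2

The boundary value problem below follows Ref. [9], with independent jumps on the two intervals. Write $s=(s_A+s_B)/2$ and $\delta=(s_A-s_B)/2$.

• *Reduction to a null vector.* For $|\nu|<1$, the function $\omega\coth\pi\omega-\nu\omega$ is comparable to $1+|\omega|$. Thus $Q+2\operatorname{Re}k$ is an equivalent squared norm on $\mathcal V\oplus\mathcal V$. The form $k$ is bounded on $L^2(I)$ and hence compact on $\mathcal V$.

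Replace $(s_A,s_B)$ by $(ts_A,ts_B)$, with $0\le t\le1$. The maximum of $2\operatorname{Re}k/(Q+2\operatorname{Re}k)$ is attained and is continuous in $t$. It is below 1 at $t=0$, where $Q=D$.

If $Q$ takes a negative value at $t=1$, then at some $t<1$ it is nonnegative and has a nonzero null vector. For the first claim, it is therefore enough to show that a null vector forces $|s|\ge s_1$.

• *Boundary value problem.* Map the strip to the upper half-plane by the exponential. The boundary function $h$ satisfies $h(e^\eta)=f(\eta)$ and $h(-e^\eta)=g(\eta)$. It vanishes outside $I_A=(x_-,x_+)$ and $I_B=(-x_+,-x_-)$, where $x_\pm=e^{\pm\Lambda/2}$. Conformal invariance of $D$ gives

$$Q=\int h^*|\partial_x|h+i\nu_A\int_{I_A}h^*h'-i\nu_B\int_{I_B}h^*h' .$$

For complex $z$ off the two intervals, define

$$\Phi(z)=\frac1{2\pi i}\int\frac{h(x)\,dx}{(x-z)^2}.$$

This function is $O(z^{-2})$ at infinity, and it is square integrable over the plane because $h\in H^{1/2}$. Its boundary values obey $\Phi_+-\Phi_-=h'$ and $-i(\Phi_++\Phi_-)=|\partial_x|h$.

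The Euler-Lagrange equations of a null vector then read, in the sense of distributions,

$$\Phi_+=-e^{2\pi s_A}\Phi_-\ \text{ on }I_A,\qquad\Phi_+=-e^{-2\pi s_B}\Phi_-\ \text{ on }I_B .$$

These are also the jumps of

$$\Phi_0=(z-x_-)^{-\frac12+is_A}(z-x_+)^{-\frac12-is_A}(z+x_+)^{-\frac12-is_B}(z+x_-)^{-\frac12+is_B},$$

cut along the intervals and asymptotic to $z^{-2}$.

Hence $\Phi/\Phi_0$ is holomorphic except possibly at the four endpoints. Near an endpoint $x_*$, it is square integrable with weight $|z-x_*|^{-1}$, which excludes negative Laurent powers. It is also bounded at infinity, so it is a nonzero constant.

Since $\Phi$ is the derivative of a single-valued function, its integral around $I_A$ vanishes. Shrink the contour onto $I_A$, and apply the Möbius map sending $(x_-,x_+,-x_+)$ to $(0,1,\infty)$. It sends $-x_-$ to $-1/\xi_0$, where $\xi_0=\sinh^2(\Lambda/2)$. The condition becomes

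$$\int_0^1y^{-\frac12+is_A}(1-y)^{-\frac12-is_A}(1+\xi_0y)^{-\frac12+is_B}\,dy=0 .$$

By Euler's integral, this is

$${}_2F_1\big(\tfrac12-is_B,\tfrac12+is_A;1;-\xi_0\big)=0.\tag{B1}$$

• *Unequal jumps do not help.* Set

$$\varphi(\xi)=(1+\xi)^{i\delta}\,{}_2F_1\big(\tfrac12-is_B,\tfrac12+is_A;1;-\xi\big).$$

The hypergeometric equation becomes

$$-\big(\xi(1+\xi)\varphi'\big)'+\frac{\delta^2}{1+\xi}\,\varphi=\Big(\frac14+s^2\Big)\varphi .\tag{B2}$$

Here $\varphi$ is regular at $0$, and (B1) says that $\varphi(\xi_0)=0$.

For $\delta=0$, the regular solutions are $P_{-1/2+is}(1+2\xi)$. They have no zeros at $\xi\ge0$ when $s$ is imaginary or zero, so the lowest Dirichlet eigenvalue is $\frac14+s_1^2$. The term containing $\delta^2$ is nonnegative. The Rayleigh principle therefore gives $s^2\ge s_1^2$ for every $\delta$, as required.

• *Converse.* Take $s_A=s_B=s_1$. The integral of $\Phi_0$ around $I_A$ vanishes by (B1). The integral around $I_B$ then vanishes too, because $\Phi_0=O(z^{-2})$.

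The jump of $\Phi_0$ is thus the derivative of a nonzero function $h$ supported on the two intervals. Since $h'\in L^{3/2}$, we have $h\in H^{1/2}$.

This $h$ solves the Euler-Lagrange equations, so $Q_{s_1,s_1}[f,g]=0$. Hence $\tanh(\pi s_1)(S[f]+S[g])=D>0$, and $Q_{s,s}[f,g]<0$ for all $s>s_1$. ∎

To estimate $s_1$, put $\xi=\sinh^2(r/2)$ in (B2) with $\delta=0$, and multiply $\varphi$ by $\sqrt{\sinh r}$. Then $s_1^2$ is the lowest eigenvalue of the Friedrichs operator $-\partial_r^2-1/(4\sinh^2r)$ on $(0,\Lambda)$. Its potential satisfies

$$-\frac1{4r^2}\le-\frac1{4\sinh^2r}\le\min\Big\{0,\ \frac1{12}-\frac1{4r^2}\Big\}.$$

Comparison with the Bessel and free operators gives (19), apart from $s_1\ge s_0$, which is proved below.

## APPENDIX C: PROOF OF LEMMA 3

By Lemma 1 and the Cauchy-Schwarz inequality, it suffices to prove $k[f,f]\le\kappa\sqrt{p[f]q[f]}$ for $f\in\mathcal V$. Minimizing over $c$ shows that this is equivalent to

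$$k[f,f]\le\kappa\,N_c[f]\ \ \text{for all real }c,\qquad N_c:=\tfrac12\big(e^{\pi c}p+e^{-\pi c}q\big).\tag{C1}$$

• *The case $c=0$.* The map $z\mapsto\operatorname{sn}^{-1}(e^{\Lambda/2}z)$, with modulus $e^{-\Lambda}$, takes the upper half-plane to a rectangle. The images of $I_A$ and $I_B$ are opposite sides of length $\mathsf K'$, a distance $2\mathsf K$ apart.

Rescale these sides to unit length, so that their distance is $s_0$, and expand $f=\sum_{n\ge1}a_n\sin n\pi y$ along them. Separation of variables gives

$$p+q-2k=D[f,f]=\sum_n n\pi|a_n|^2\tanh\frac{n\pi s_0}{2},$$

$$p+q+2k=D[f,-f]=\sum_n n\pi|a_n|^2\coth\frac{n\pi s_0}{2}.$$

For the $n$th mode, $k/N_0=\operatorname{sech}(n\pi s_0)\le\kappa$. This proves (C1) at $c=0$.

• *General $c$.* Introduce $x\in(0,\infty)$ by

$$\tanh\frac\eta2=\tanh\frac\Lambda4\ \frac{x-1}{x+1}.$$

This is an increasing real Möbius transformation of $e^\eta$, so it preserves $D[f,0]$ and $S[f]$. Consequently $p$ and $q$ keep their form when $f$ is regarded as a function of $\ln x\in\mathbb R$. With $\tilde f$ now the Fourier transform in $\ln x$,

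$$N_c[f]=\int\frac{d\omega}{2\pi}\,\frac{\omega\cosh\pi(\omega-c)}{\sinh\pi\omega}\,|\tilde f|^2,$$

and there is no longer a support constraint.

Put $\gamma=\cosh(\Lambda/2)$. The kernel of $k$ in (9) becomes

$$\frac{(\gamma^2-1)\,dx\,dx'}{\pi\big[(x+\gamma)(x'+\gamma)-(\gamma^2-1)\big]^2}.$$

Expanding it gives $k[f,f]=\pi^{-1}\sum_{n\ge1}n(\gamma^2-1)^n|\ell_n(f)|^2$, where

$$\ell_n(f)=\int_0^\infty\frac{f\,dx}{(x+\gamma)^{n+1}}=\int\frac{d\omega}{2\pi}\,\tilde f(\omega)\,\gamma^{i\omega-n}\,\frac{\Gamma(1+i\omega)\Gamma(n-i\omega)}{n!}.$$

The supremum of $k/N_c$ is the operator norm of the Gram matrix of these weighted functionals, taken in the norm dual to $N_c$. Since $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$, that matrix is

$$\mathcal G_{nl}(c)=d_nd_l\int\frac{\Gamma(n-i\omega)\,\Gamma(l+i\omega)}{\cosh\pi(\omega-c)}\,d\omega,$$

with constants $d_n>0$ independent of $c$.

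Each of $\Gamma(n-i\omega)$, $\Gamma(l+i\omega)$ and $\operatorname{sech}\pi\omega$ is the Fourier transform of a positive function. Products and convolutions preserve this property, so $|\mathcal G_{nl}(c)|\le\mathcal G_{nl}(0)$. It follows that $\|\mathcal G(c)\|\le\|\mathcal G(0)\|\le\kappa$, which is (C1). ∎

Finally, $2\operatorname{Re}k[g,f]\le k[f,f]+k[g,g]$ and (C1) imply

$$Q_{s,s}[f,g]\ge(\operatorname{sech}\pi s-\kappa)\big(N_s[f]+N_s[g]\big).$$

The right side vanishes at $s=s_0$. Lemma 2 then gives $s_1\ge s_0$, completing (19).
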